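\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\boldsymbol{\xi}}
\newcommand{\y}{\boldsymbol{\eta}}

\title{Anti-concentration of nonnegative polynomials, via covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Kwan and Sauermann extended the Erd\H{o}s--Littlewood--Offord theorem to polynomials with nonnegative coefficients. We give a short proof of their theorem, which consists of estimating one covariance from above and from below. It uses nothing beyond the Cauchy--Schwarz inequality, and its dependence on the degree and the bias is optimal up to an absolute constant. The same idea proves their companion theorem on strongly monotone functions, with its sharp main term and under a weaker hypothesis.
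\end{abstract}

\section{Introduction}

An \emph{anti-concentration} inequality says that no short interval carries much of the distribution of a random variable. The basic example in combinatorics is due to Erd\H{o}s~\cite{Erd45}, who sharpened an estimate of Littlewood and Offord~\cite{LO43}. Write $\x=(\xi_1,\dots,\xi_n)\in\Ber(p)^n$ to mean that the $\xi_i$ are independent, and equal $1$ with probability $p$ and $0$ otherwise. For fixed $p\in(0,1)$ and coefficients satisfying $|a_i|\ge1$, the Erd\H{o}s--Littlewood--Offord theorem says that $a_1\xi_1+\dots+a_n\xi_n$ lands in a given unit interval with probability $O(1/\sqrt n)$.

For polynomials of higher degree, the role of $n$ is played by a matching number. Given a multilinear polynomial $f$, let $H_f$ be the hypergraph whose edges are the nonempty sets $e\subseteq\{1,\dots,n\}$ for which the coefficient of $\prod_{i\in e}x_i$ has absolute value at least $1$. Let $r(f)$ be the largest size of a matching (a family of pairwise disjoint edges) in $H_f$. Meka, Nguyen and Vu~\cite{MNV16} obtained the bound $(\log r)^{O(1)}/\sqrt r$ for polynomials of fixed degree $d$ whose hypergraph has $r$ disjoint edges of size $d$. Fox, Kwan and Sauermann~\cite[Theorem~1.1]{FKS21} then showed that when the coefficients are nonnegative, the logarithm is unnecessary and edges of all sizes may be used. Our main purpose is to give a simple proof of this theorem, in the following explicit form.

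\begin{thm}\label{thm:poly}
Let $p\in(0,1)$, let $\x\in\Ber(p)^n$, and let $f$ be a multilinear polynomial in $n$ variables with nonnegative coefficients. For a nonempty matching $M$ in $H_f$, put $V=\sum_{e\in M}p^{|e|}(1-p^{|e|})$. Then for every $x\in\RR$,
\[
\Pr(|f(\x)-x|<1)\le\frac{2}{\sqrt V}.
\]
In particular, if $f$ has degree at most $d$ and $r(f)\ge1$, then
\[
\Pr(|f(\x)-x|<1)\le\frac{2}{\sqrt{p^d(1-p)\,r(f)}}.
\]
\end{thm}

For fixed $d$ and $p$, the last bound is the $O(1/\sqrt{r(f)})$ of~\cite{FKS21}. Here $d$ and $p$ need not be fixed.

Fox, Kwan and Sauermann also considered arbitrary functions $f:\{0,1\}^n\to\RR$ which usually increase substantially when a coordinate is switched on. Let $\x^{i\to b}$ denote $\x$ with its $i$th coordinate replaced by $b$, and let $\Delta_i=f(\x^{i\to1})-f(\x^{i\to0})$. Our argument gives the following version of their result~\cite[Theorem~1.2]{FKS21}.

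\begin{thm}\label{thm:rough}
Let $p\in(0,1)$, $\x\in\Ber(p)^n$, $f:\{0,1\}^n\to\RR$ and $s>0$. Put
\[
\alpha=\max_t\binom nt p^t(1-p)^{n-t},\qquad
\varepsilon=\frac1n\sum_{i=1}^n\Pr(\Delta_i<2s).
\]
Then for every $x\in\RR$,
\[
\Pr(|f(\x)-x|<s)\le\frac{\lceil pn\rceil}{pn}\,\alpha+\varepsilon.
\]
\end{thm}

For fixed $p$ we have $\alpha=O(1/\sqrt n)$, by Theorem~\ref{thm:poly} applied to $x_1+\dots+x_n$. So the right-hand side is $\alpha+O(n^{-3/2})+\varepsilon$. The conclusion in~\cite{FKS21} is the bound $\alpha+o(1/\sqrt n)$, under the assumption that $\Pr(\Delta_i\le2s)\le n^{-\omega(1)}$ for every $i$. Theorem~\ref{thm:rough} shows that $\varepsilon=o(1/\sqrt n)$ is enough.

\subsection{Earlier proofs and related ideas}

The proofs in~\cite{FKS21} switch the coordinates on one at a time, in a random order, and estimate how long $f$ stays near $x$. For Theorem~\ref{thm:poly} this involves the Chernoff bound, Stirling's formula, a concentration inequality for random permutations, and the comparison of a waiting time with a geometric random variable.

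One could instead condition on all the variables except one from each edge of $M$, and then apply a Sperner-type bound for biased measures, such as that of Aizenman, Germinet, Klein and Warzel~\cite{AGKW09}. This route needs the antichain bound, an estimate for binomial probabilities, and an average over the number of monomials that survive the conditioning.

Very recently, the logarithm in the Meka--Nguyen--Vu bound was removed for coefficients of arbitrary sign. Grebennikov~\cite{Gre26} presents a proof, which he credits to GPT-6 Pro, for unbiased variables and matchings of top-degree monomials. It rests on a bound for the total influence of rational functions, obtained from rank estimates for multiplication operators in the Fourier basis. As he notes, another proof follows from OpenAI's resolution of the asymptotic Gotsman--Linial conjecture~\cite{OAI26}.

Our proof uses none of these results, but it combines three familiar ideas. First, as in~\cite{MNV16,Gre26}, we pass to a bounded function of $f$ and add up the effects of disjoint blocks of variables on it. Second, the total influence of a monotone Boolean function is, up to normalisation, its covariance with the sum of the variables, and is therefore $O(\sqrt n)$; see~\cite[Section~2.3]{OD14}. Third, testing against a truncation of the identity function is the usual way to bound small-ball probabilities of sums in Stein's method; see Chen and Shao~\cite{CS01} and~\cite[Chapter~3]{CGS11}. Our contribution is to take the covariance of the truncated polynomial with the \emph{sum of the monomials in the matching}. With this choice, no reduction to the linear case and no tail estimate is needed.

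\subsection{Structure of the paper and outline of the proofs}

Both theorems are proved in Section~\ref{sec:proofs}. Let $F$ be $f(\x)-x$ truncated to $[-2,2]$. Switching on a monomial of $M$ never decreases $F$, and it increases $F$ by at least $1$ if $f$ starts or finishes within distance $1$ of $x$. Hence the covariance of $F$ with the sum of these monomials is at least $V\Pr(|f(\x)-x|<1)$. But $F$ is bounded and the sum has variance $V$, so this covariance is at most $2\sqrt V$. For Theorem~\ref{thm:rough} we replace the truncation by a step function, chosen so that no constant factor is lost. Section~\ref{sec:concluding} discusses sharpness and an extension.

\subsection{Notation}

We write $\one[\mathcal E]$ for the indicator of a condition $\mathcal E$, and $y_+$ for $\max\{y,0\}$. If $Z$ is a bounded random variable and $Y$ is a zero-one random variable with mean $q\in(0,1)$, then splitting according to the value of $Y$ gives the covariance formula
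\begin{equation}\label{eq:cov}
\E[Z(Y-q)]=q(1-q)\bigl(\E[Z\mid Y=1]-\E[Z\mid Y=0]\bigr).
\end{equation}

\section{Littlewood--Offord inequalities via covariance}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $J=(x-1,x+1)$ and $\rho=\Pr(f(\x)\in J)$. Define $\varphi(y)=\max\{-2,\min\{y-x,2\}\}$ and $F=\varphi(f(\x))$. The function $\varphi$ is nondecreasing and has slope $1$ on $[x-2,x+2]$, so
\begin{equation}\label{eq:gain}
\varphi(v)-\varphi(u)\ge\one[u\in J\text{ or }v\in J]\qquad\text{whenever }v\ge u+1.
\end{equation}

For $e\in M$, let $Y_e=\prod_{i\in e}\xi_i$ and $q_e=\E Y_e=p^{|e|}$. Sample $\y$ from the distribution of $\x$ given $Y_e=0$, and obtain $\y'$ from $\y$ by setting all the coordinates in $e$ to $1$. The coordinates outside $e$ are independent of $Y_e$, so $\y'$ has the distribution of $\x$ given $Y_e=1$. In passing from $\y$ to $\y'$, no term of $f$ decreases, and the term indexed by $e$ increases by at least $1$. Thus $f(\y')\ge f(\y)+1$, and \eqref{eq:gain} gives
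\[
\E[F\mid Y_e=1]-\E[F\mid Y_e=0]\ge\Pr\bigl(f(\y)\in J\text{ or }f(\y')\in J\bigr)\ge\rho,
\]
the last step because $\rho$ is a weighted average of $\Pr(f(\y)\in J)$ and $\Pr(f(\y')\in J)$. By \eqref{eq:cov}, it follows that $\E[F(Y_e-q_e)]\ge q_e(1-q_e)\rho$.

Now sum over $e\in M$. Since $M$ is a matching, the $Y_e$ are independent, so $W=\sum_{e\in M}(Y_e-q_e)$ satisfies $\E W^2=V$. Using $|F|\le2$ and the Cauchy--Schwarz inequality,
\[
V\rho\le\E[FW]\le2\,\E|W|\le2\sqrt V.
\]
This is the first assertion. For the second, take $|M|=r(f)$ and note that each term of $V$ is at least $p^d(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
This time let $J=(x-s,x+s)$ and $\rho=\Pr(f(\x)\in J)$. Let $\psi:\RR\to[0,1]$ equal $0$ to the left of $J$, $p$ on $J$, and $1$ to the right of $J$. Put $F=\psi(f(\x))$. For all real $u$ and $v$,
\[
\bigl(\psi(v)-p\one[v\in J]\bigr)-\bigl(\psi(u)+(1-p)\one[u\in J]\bigr)
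=\one[v\ge x+s]-\one[u>x-s]\ge-\one[v-u<2s].
\]
Substitute $u=f(\x^{i\to0})$ and $v=f(\x^{i\to1})$, which have the distributions of $f(\x)$ given $\xi_i=0$ and given $\xi_i=1$ respectively. Since $(1-p)\Pr(u\in J)+p\Pr(v\in J)=\rho$, taking expectations yields
\[
\E[F\mid\xi_i=1]-\E[F\mid\xi_i=0]\ge\rho-\Pr(\Delta_i<2s).
\]
Apply \eqref{eq:cov} and sum over $i$. With $S=\xi_1+\dots+\xi_n$, and using $0\le F\le1$, we get
\begin{equation}\label{eq:rough}
np(1-p)(\rho-\varepsilon)\le\E[F(S-pn)]\le\E(S-pn)_+.
\end{equation}

The last expectation is evaluated by a classical telescoping identity of de Moivre (see~\cite{DZ91}). Let $b_t=\Pr(S=t)$ and $m=\lceil pn\rceil$. We have $t-pn=(1-p)t-p(n-t)$ and $p(n-t)b_t=(1-p)(t+1)b_{t+1}$, where $b_{n+1}=0$. Therefore
\[
\E(S-pn)_+=\sum_{t=m}^n(t-pn)b_t=(1-p)\sum_{t=m}^n\bigl(tb_t-(t+1)b_{t+1}\bigr)=(1-p)mb_m\le(1-p)m\alpha.
\]
Inserting this into \eqref{eq:rough} and dividing by $np(1-p)$ completes the proof.
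\end{proof}

\section{Concluding remarks}\label{sec:concluding}

First, both bounds are essentially sharp. For any nonempty matching $M$ and any $p$, the polynomial $f(\x)=\sum_{e\in M}Y_e$ is integer-valued and has variance $V$. By Chebyshev's inequality, with probability at least $3/4$ it takes one of at most $4\sqrt V+1$ values. So some value has probability at least $3/(16\sqrt V+4)$, which is within an absolute constant factor of $\min\{1,2/\sqrt V\}$. In Theorem~\ref{thm:rough}, equality holds when $pn$ is an integer, $f(\x)=\xi_1+\dots+\xi_n$, $s=1/2$ and $x=pn$.

Second, the proof of Theorem~\ref{thm:poly} allows the independent variables $\xi_i$ to have different means in $(0,1)$, and it can take small coefficients into account. Let $M$ be a nonempty family of disjoint nonempty sets, whose monomials have coefficients $a_e>0$ in $f$. Let $t>0$, and put $q_e=\E Y_e$ and $w_e=\min\{a_e,t\}$. If $F$ is $f(\x)-x$ truncated to $[-2t,2t]$, the same coupling gives
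\[
\E[F(Y_e-q_e)]\ge w_eq_e(1-q_e)\Pr(|f(\x)-x|<t).
\]
Multiplying by $w_e$, summing over $e$ and applying the Cauchy--Schwarz inequality, we obtain a bound of Kolmogorov--Rogozin type:
\[
\Pr(|f(\x)-x|<t)\le\frac{2t}{\sqrt{\sum_{e\in M}w_e^2\,q_e(1-q_e)}}.
\]

Finally, the paper~\cite{FKS21} also contains ``Poisson-type'' inequalities, with bounds of the form $1/e+o(1)$. These are proved there by a separate short induction, and we do not claim to simplify it.

\end{document}
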